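\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb{MU}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\llra}[1]{\xrightarrow{\ #1\ }}

\title{On quadrics and the Kitchloo--Wilson fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a geometric proof of the Kitchloo--Wilson fibration
$\Sigma^{\lambda(n)}ER(n)\to ER(n)\to E(n)$, where
$\lambda(n)=2^{2n+1}-2^{n+2}+1$. The homotopy class that it requires is
obtained by intersecting quadrics in a sphere with the antipodal action.
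No spectral sequence is used, and no equivariant homotopy group is computed.
\end{abstract}

\maketitle

\section{Introduction}

Complex conjugation acts on complex cobordism, and the study of this action
goes back to Landweber \cite{Land} in 1968. Hu and Kriz \cite{HK} carried the
action over to the Johnson--Wilson spectrum $E(n)$, whose coefficient ring is
$\Z_{(2)}[v_1,\dots,v_{n-1},v_n^{\pm1}]$. The homotopy fixed points form a
spectrum $ER(n)$. In \cite{KW}, Kitchloo and Wilson found the fibration
\begin{equation}\label{main}
\Sigma^{\lambda(n)}ER(n)\lra ER(n)\lra E(n),
\qquad \lambda(n)=2^{2n+1}-2^{n+2}+1,
\end{equation}
which for $n=1$ is Wood's fibration relating $KO$ and $KU$.

Their proof is formal except for the existence of one invertible homotopy
class. They read this class off from the calculation of the Borel spectral
sequence by Hu and Kriz. It can also be obtained from the slice theorem and
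the slice differentials of Hill, Hopkins and Ravenel \cite[Theorem 9.9]{HHR}.
Every proof of \eqref{main} known to us rests on one of these calculations.

The purpose of this paper is to construct the class directly. Beyond basic
formal properties of equivariant spectra, we use three classical facts:
Atiyah duality, Milnor's generators for $MU_*$, and the leading terms of the
$2$--series. Each is stated where it is needed.

Let $G=\Z/(2)$, with generator $\sigma$ and sign representation $\alpha$, and
let $\rho=1+\alpha$ be $\C$ with conjugation. By a real spectrum $\E$ we mean
a $G$--spectrum indexed on $RO(G)=\Z\oplus\Z\alpha$. As in \cite{KW}, for
$V\in RO(G)$ we write $\E_V$ for the underlying spectrum of $S^V\wedge\E$,
$\E\R_V$ for its homotopy fixed points, and $\iota\colon\E\R_V\to\E_V$ for
the forgetful map. All spectra are localized at $2$, and $n\geq1$.

\begin{exm}
The Thom spaces $MU(k)$, with conjugation, form a commutative ring
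$G$--spectrum $\M$ with underlying spectrum $MU$. It comes with equivariant
maps $MU(k)\to S^{k\rho}\wedge\M$.
\end{exm}

We say that $b\in MU_{k+l}$ \emph{lifts to degree $k+l\alpha$} if it underlies
an equivariant map $S^{k+l\alpha}\to\M$. The classes that lift to a given
degree form a $\Z_{(2)}$--module, so sign conventions will not matter. Lifts
can be multiplied, and their degrees add.

\begin{exm}
The real spectrum $\E(n)$ is the $\M$--module obtained by killing lifts of the
polynomial generators of $MU_*$ other than $v_1,\dots,v_n$, and inverting a
lift of $v_n$ \cite{HK}. We need only that it is an $\M$--module with a module
map $\M\to\E(n)$ that induces the usual map $MU_*\to E(n)_*$ on underlying
homotopy.
\end{exm}

Let $a\colon S^0\to S^\alpha$ be the inclusion of the fixed points. We begin
with the formal part of the argument.

\begin{prop}\label{formal}
For each real spectrum $\E$ and each $V$ there is a fibration
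\[ \E\R_{V-\alpha}\llra{a}\E\R_V\llra{\iota}\E_V. \]
If $\E$ is a module over a multiplicative real spectrum $\mathbb A$, it is a
fibration of $\mathbb A\R_0$--module spectra.
\end{prop}

To identify the fibre we use the quadrics
\[ Q_d=\{z_0^2+\dots+z_{d+1}^2=0\}\subset\CP^{d+1}, \]
on which $G$ acts by conjugation. Let $q_d\in MU_{2d}$ be the bordism class of
$Q_d$, and put $v_0=2$. The next proposition collects two known facts about
them.

\begin{prop}\label{quadrics}
\textup{(i)} The ideal $(q_0,\dots,q_{2^n-1})$ of $MU_*$ contains
$v_0,\dots,v_n$.

\textup{(ii)} There is an equivariant map $f\colon Q_d\to S^{2d}$, where the
sphere has the antipodal action, whose degree is odd when $d=2^{n+1}-1$.
\end{prop}

The quadric $Q_d$ has a fundamental class in degree $d\rho$, while the
antipodal sphere has one in degree $(2d+1)\alpha-1$. The map $f$ compares the
two, and they differ in degree by $(d+1)(1-\alpha)$. This difference accounts
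for the following result.

\begin{prop}\label{lifts}
Every $b\in MU_{2k}$ in the ideal $(v_0,\dots,v_n)$ lifts to degree
\[ k\rho+j2^{n+1}(1-\alpha) \]
for every $j\geq0$.
\end{prop}

Applied to a power of $v_n$, it gives the theorem of Kitchloo and Wilson
\cite[Theorem~1.6]{KW}.

\begin{thm}\label{theorem}
There is a nonzero element $x(n)\in\pi_{\lambda(n)}(\E\R(n)_0)$, the image of
an equivariant map $x\colon S^{\lambda(n)}\to\M$, such that multiplication by
$x$ gives a fibration
\[ \Sigma^{\lambda(n)}\E\R(n)_V\lra\E\R(n)_V\llra{\iota}\E(n)_V \]
for every $V\in RO(G)$. For any multiplicative structure on $\E(n)$ refining
that of $E(n)$, multiplication by $x(n)$ gives such a fibration of
$\E\R(n)_0$--module spectra.
\end{thm}

\begin{remark}
A multiplicative structure on $\E(n)$ is part of the setting of \cite{KW}. We
have separated it out because a later examination \cite{KLW} verified the ring
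axioms only up to phantom maps. The first assertion does not involve it. For
$n=1$, the class $x(1)$ must be $\eta$, the only nonzero element of
$\pi_1KO_{(2)}$.
\end{remark}

We owe several things to earlier work. Proposition \ref{formal}, and the
passage from an invertible class to the fibration, are those of \cite{KW}. The
statement of Proposition \ref{lifts} is contained in the calculation of
\cite{HK}. The use of quadrics to represent the $v_n$ comes from the work of
Rost \cite{Rost} and Voevodsky \cite{Voev}, and Hu and Kriz \cite{HK2} have
related quadratic forms and the Rost motive to real cobordism. Our argument was
suggested by regarding the antipodal sphere as a Rost motive. The map $f$ is
the Wronski map studied by Eremenko and Gabrielov \cite{EG}, and the parity of
its degree amounts to a known fact about $w_1$ of a Grassmannian; see
\cite{Hiller} and \cite[Section 5]{BW}. Fundamental classes of quadrics and of
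antipodal spheres appear together, in Bredon cohomology, in \cite{dSLF}.
Finally, Atiyah \cite{Atiyah} already derived the periodicity of $KO$ from a
periodicity over antipodal spheres. What we believe to be new is the proof of
Proposition \ref{lifts} in Section \ref{sec:lifts}. All of the statements above
are proved below.

\section{The formal fibration}

\begin{proof}[Proof of Proposition \ref{formal}]
Map the cofibration
\begin{equation}\label{cof}
G_+\lra S^0\llra{a}S^\alpha
\end{equation}
into $X=S^V\wedge\E$. This gives an equivariant fibration of function spectra
\[ F(S^\alpha,X)\lra X\lra F(G_+,X), \]
which consists of $\mathbb A$--module maps if $\E$ is an $\mathbb A$--module.
The first term is $S^{V-\alpha}\wedge\E$. The last is coinduced, so its
homotopy fixed points are $\E_V$, and the map to it induces $\iota$. Now take
homotopy fixed points.
\end{proof}

\section{The quadrics}

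In this section we need only ordinary cobordism and mod $2$ cohomology.

\begin{proof}[Proof of Proposition \ref{quadrics}(i)]
Write the $2$--series of the formal group law of $MU$ as
$[2](t)=\sum_{k\geq0}c_kt^{k+1}$. We use the standard congruences
\cite[Appendix A2.2]{Rav}
\begin{equation}\label{twoseries}
c_{2^r-1}\equiv v_r \mod (v_0,\dots,v_{r-1}).
\end{equation}
Let $t\in MU^2(\CP^{d+1})$ be the Euler class of $\mathcal O(1)$, so that
$t^{k+1}$ is Poincar\'e dual to $\CP^{d-k}$. The quadric $Q_d$ is the
transverse zero set of a section of $\mathcal O(2)$, so it is dual to
$[2](t)$. Hence
\[ q_d=c_d+c_{d-1}[\CP^1]+\dots+c_0[\CP^d]. \]
By induction on $d$, the ideal $(q_0,\dots,q_{2^n-1})$ contains
$c_0,\dots,c_{2^n-1}$. By \eqref{twoseries} and induction on $r$, it contains
$v_0,\dots,v_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{quadrics}(ii)]
For $p,q\in\R^{d+2}$, the vector $z=p+iq$ satisfies $\sum z_k^2=0$ exactly
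when $p$ and $q$ are orthogonal and of equal length. Thus $Q_d$ is the space of
oriented planes in $\R^{d+2}$, and conjugation reverses the orientation of each
plane.

Regard $\R^{d+2}$ as the space of real polynomials of degree at most $d+1$. If
$p,q$ is a basis of a plane, the Wronskian $pq'-p'q$ has degree at most $2d$,
because the terms of degree $2d+1$ cancel. It is nonzero because $q/p$ is not
constant. A change of basis multiplies it by the determinant. Scaling it to
unit length therefore defines an equivariant map $f\colon Q_d\to S^{2d}$.

On orbit spaces, $f$ induces a map $\bar f\colon B\to\RP^{2d}$, where $B$ is
the Grassmannian of unoriented planes. The fibres of $f$ map bijectively to
those of $\bar f$, so the two maps have the same degree mod $2$. Since $Q_d$ is
the orientation cover of the tautological bundle $\gamma$ on $B$, the generator
of $H^1(\RP^{2d};\Z/2)$ pulls back to $w=w_1(\gamma)$. So
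$\deg f\equiv\langle w^{2d},[B]\rangle$ mod $2$.

Let $s_1,s_2$ be the generators of the mod $2$ cohomology of
$P=\RP^{d+1}\times\RP^{d+1}$. The pairs of orthogonal lines form a hypersurface
$H\subset P$ dual to $s_1+s_2$. Sending a pair to its span identifies $H$ with
the projective bundle of $\gamma$. The class $w$ pulls back to $s_1+s_2$, and
$s_1$ restricts to the generator on each fibre $\RP^1$. Hence, mod $2$,
\[
\langle w^{2d},[B]\rangle=\langle s_1(s_1+s_2)^{2d},[H]\rangle
=\langle s_1(s_1+s_2)^{2d+1},[P]\rangle=\binom{2d+1}{d}.
\]
When $2d+1=2^{n+2}-1$, every coefficient of $(s_1+s_2)^{2d+1}$ is odd.
\end{proof}

\section{The lifts}\label{sec:lifts}

We recall Atiyah duality \cite[Theorem III.5.1]{LMS}: if $M$ is a closed smooth
$G$--manifold, the equivariant Spanier--Whitehead dual of $M_+$ is the Thom
spectrum $M^{-TM}$. On forgetting the action this is the usual duality. We
apply it to two kinds of manifolds.

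First let $M$ be the complex points of a smooth projective variety of dimension
$k$ defined over $\R$. Its tangent bundle is Real in the sense of
\cite{Atiyah}, so $TM\oplus N\cong M\times\C^r$ for some Real bundle $N$. The
dual of $M_+\to S^0$, followed by the Thom diagonal and the classifying map of
$N$, gives stable equivariant maps
\[ S^{r\rho}\lra M^N\lra MU(r-k)\wedge M_+
   \lra S^{(r-k)\rho}\wedge\M\wedge M_+ . \]
This is the Pontryagin--Thom construction. It defines a class
$[M]\in\M_{k\rho}(M)$ that forgets to the usual fundamental class. In
particular the bordism class of $M$ lifts to degree $k\rho$. Projective spaces
and Milnor hypersurfaces generate the ring $MU_*$
\cite[Corollary II.10.8]{Adams}, and they are defined over $\R$. Therefore
\begin{equation}\label{diagonal}
\text{every element of $MU_{2k}$ lifts to degree $k\rho$.}
\end{equation}

Next let $S$ be the antipodal $2d$--sphere, that is, the unit sphere in
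$(2d+1)\alpha$. Its normal line is equivariantly trivial, so the dual of $S_+$
is $S^{1-(2d+1)\alpha}\wedge S_+$. This gives isomorphisms
\begin{equation}\label{duality}
\M_W(S)\cong\M^{(2d+1)\alpha-1-W}(S),\qquad W\in RO(G),
\end{equation}
which forget to Poincar\'e duality for the sphere.

\begin{proof}[Proof of Proposition \ref{lifts}]
Take $d=2^{n+1}-1$, and let $f\colon Q_d\to S$ be the map of odd degree from
Proposition \ref{quadrics}(ii). Under \eqref{duality}, the class
$f_*[Q_d]\in\M_{d\rho}(S)$ corresponds to a class
\[ u\in\M^{2^{n+1}(\alpha-1)}(S). \]
Its underlying class lies in $MU^0(S^{2d})$, and restricts on a point to some
$\delta\in MU^0=\Z_{(2)}$. We may compute $\delta$ in ordinary cohomology,
where Poincar\'e duality gives $\delta=\pm\deg f$. So $\delta$ is a unit.

For $i<d$, let $g\colon Q_i\to S$ be the restriction of $f$ to
$Q_i\subset Q_d$, and form the Kronecker product
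\[ \bigl\langle g^*u^j,[Q_i]\bigr\rangle\in
   \M_{i\rho+j2^{n+1}(1-\alpha)}(\mathrm{pt}). \]
Now forget the action. Since $2i<2d$, the map $g$ becomes null homotopic, so
$g^*u$ becomes the constant $\delta$, and the product becomes $\pm\delta^jq_i$.
Hence $q_i$ lifts to degree $i\rho+j2^{n+1}(1-\alpha)$.

By Proposition \ref{quadrics}(i) we can write $b=\sum_{i<2^n}b_iq_i$ with
$b_i\in MU_{2(k-i)}$. Each $i$ here is less than $d$, and $b_i$ lifts to degree
$(k-i)\rho$ by \eqref{diagonal}. So every term of the sum lifts to degree
$k\rho+j2^{n+1}(1-\alpha)$.
\end{proof}

\section{The case of $\E(n)$}

Write $\lambda=\lambda(n)$, and apply Proposition \ref{lifts} with
\[ b=v_n^{2^n-1},\qquad k=(2^n-1)^2,\qquad j=2^{n-1}-1. \]
Then $j2^{n+1}=k-1$, so the degree of the lift is
\[ k(1+\alpha)+(k-1)(1-\alpha)=(2k-1)+\alpha=\lambda+\alpha. \]
We obtain an equivariant map $y\colon S^{\lambda+\alpha}\to\M$ with underlying
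class $v_n^{2^n-1}$. Let $x=ay$ be its restriction to $S^\lambda$, and let
$y(n)$ and $x(n)$ be the images of $y$ and $x$ under $\M\to\E(n)$.

\begin{claim}\label{shift}
For every $V$, multiplication by $y$ is an equivalence
\[ \Sigma^{\lambda}\E\R(n)_V\lra\E\R(n)_{V-\alpha}. \]
If $\E(n)$ has a multiplicative structure refining that of $E(n)$, right
multiplication by $y(n)$ is an equivalence of left $\E\R(n)_0$--module spectra
between the same two spectra.
\end{claim}

\begin{proof}
In either case we have an equivariant map
$S^{V+\lambda}\wedge\E(n)\to S^{V-\alpha}\wedge\E(n)$, and in the second case
it is a map of left $\E(n)$--modules. On underlying homotopy it is
multiplication by the unit $\pm v_n^{2^n-1}$. An equivariant map that is an
underlying equivalence induces an equivalence of homotopy fixed points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem}]
Use Claim \ref{shift} to replace the fibre in Proposition \ref{formal}. The map
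out of the fibre becomes multiplication by $ay=x$, or by $a\,y(n)=x(n)$ in the
multiplicative case. This gives the fibrations.

It remains to show that $x(n)\neq0$. Multiplication by $y$ is injective by
Claim \ref{shift}, so if $x(n)=0$ then $a\cdot1=0$ in $\pi_0(\E\R(n)_\alpha)$.
By \eqref{cof}, the class $1$ then comes from the homotopy fixed points of
$G_+\wedge\E(n)$. The underlying class of a preimage is an invariant element of
$E(n)_0\oplus E(n)_0$, so it has the form $(e,\sigma e)$, and
\[ 1=e+\sigma e. \]
Since $\sigma$ has degree $(-1)^m$ on $S^{m\rho}$, it acts on $MU_{2m}$ by
$(-1)^m$, by \eqref{diagonal}. Now $e$ is the image of an element of $MU_*$
divided by a power of $v_n$ of the same degree, so $\sigma e=e$. Thus $1=2e$,
which is impossible in $\Z_{(2)}[v_1,\dots,v_{n-1},v_n^{\pm1}]$.
\end{proof}

\begin{remark}
The same proof gives the fibration for every $\M$--module on whose underlying
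homotopy $v_n$ acts invertibly, a generalization attributed to Hu and Kriz in
\cite{KW}. Periodicity follows as well. Taking $j=2^n-1$ in Proposition
\ref{lifts} lifts $v_n^{2^{n+1}}$ to the integer degree $2^{n+2}(2^n-1)$, and
the proof of Claim \ref{shift} shows that
$\Sigma^{2^{n+2}(2^n-1)}ER(n)\simeq ER(n)$.
\end{remark}

\end{document}
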